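\documentclass{amsart}

\usepackage{amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vp}{\varphi}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}

\title[On the generic holomorphic closure dimension]{On the generic holomorphic closure dimension of real analytic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 32C07, 32B20, 32V40}

\keywords{real analytic sets; $C$-analytic sets; holomorphic closure dimension; complexification; CR dimension}

\begin{abstract}
A theorem of Adamus and Shafikov states that the holomorphic closure dimension of an irreducible real analytic set in $\C^n$ is constant outside an analytic subset of smaller dimension. We give a one-page proof for sets with global equations and for germs, in which the ordinary rank theorem replaces Gabrielov regularity, Paw{\l}ucki's theorem and desingularization. For sets with only local equations we show, by adapting an example of Lebl, that the statement is false, and we prove a corrected version.
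\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main Results}
\label{sec:intro}

Let $R$ be a real analytic subset of an open set $\Omega\subset\C^n$, that is, a closed subset given near each point by finitely many real analytic equations. It is \emph{irreducible} if it is not a union of two proper real analytic subsets. The \emph{holomorphic closure} of $R$ at $p$ is the smallest complex analytic germ containing $R_p$, and its dimension is denoted by $\dim_{HC}R_p$. Building on~\cite{S}, Adamus and Shafikov stated the following~\cite[Thm.~1.1]{AS}.
\begin{itemize}
\item[(AS)] \emph{If $R\subset\C^n$ is irreducible and $\dim R=d>0$, then $\dim_{HC}R_p$ is constant for $p$ outside a real analytic subset of $R$ of dimension less than $d$.}
\end{itemize}
Their argument combines resolution of singularities with Paw{\l}ucki's theorem~\cite{P} on the analyticity of the Gabrielov non-regular locus. The aim of this note is to do without both.

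With the above definitions, which are those of~\cite[\S\,2]{AS}, \emph{statement} (AS) \emph{is false} (Example~\ref{ex:two-values}), so it cannot be proved verbatim. What is missing is a global equation for $R$. Following Whitney and Bruhat~\cite{WB}, we call $R$ \emph{$C$-analytic} if $R=A\cap\R^{2n}$ for a complex analytic subset $A$ of an open set $V\subset\C^{2n}$ with $V\cap\R^{2n}=\Omega$. The common zero set of finitely many real analytic functions on $\Omega$ is $C$-analytic, as one sees by extending the functions holomorphically. By~\cite{C}, every $C$-analytic set is of this form, and every coherent set is $C$-analytic.

\begin{theorem}
\label{thm:main}
Let $R\subset\Omega$ be a $C$-analytic set of dimension $d>0$. Suppose that $R$ is irreducible or, more generally, that it is not a union of two proper $C$-analytic subsets. Then there are an integer $h$ and a $C$-analytic set $S\subset R$, with $\dim S<d$, such that $R\setminus S$ is a real analytic manifold of dimension $d$ and
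\[
\dim_{HC}R_p=h\qquad\text{for all }p\in R\setminus S\,.
\]
\end{theorem}

The set $R$ need not be coherent or of pure dimension; Cartan's umbrella, for instance, is allowed. The local form of (AS) needs no additional hypothesis.

\begin{corollary}
\label{cor:local}
If $R$ is any real analytic set and the germ $R_p$ is irreducible of dimension $d>0$, then the conclusion of Theorem~\ref{thm:main} holds for $R\cap U$, for every sufficiently small open neighbourhood $U$ of $p$.
\end{corollary}

This leads to a substitute for (AS) that covers all real analytic sets. If $\dim R=d$, let us call a $d$-dimensional irreducible component of a germ $R_p$ a \emph{branch} of $R$. The branches form a space $\tilde R$, in which a basic open set consists of all the branches contained in a given representative of a branch. For example, $\tilde R$ is connected if $R$ is connected, locally irreducible and of pure dimension, since $p\mapsto R_p$ then maps $R$ continuously onto $\tilde R$.

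\begin{theorem}
\label{thm:general}
Let $R\subset\Omega$ be any real analytic set of dimension $d>0$. Then there is a closed semianalytic set $S\subset R$, with $\dim S<d$, such that $R\setminus S$ is a real analytic manifold of dimension $d$ on which $\dim_{HC}R_p$ is locally constant. If $\tilde R$ is connected, then $\dim_{HC}R_p$ is constant on $R\setminus S$.
\end{theorem}

Both departures from (AS) are unavoidable. Irreducibility of $R$ cannot replace connectedness of $\tilde R$ (Example~\ref{ex:two-values}), and $S$ cannot always be chosen analytic, even if both of these conditions hold (Example~\ref{ex:no-analytic}). The same proof also determines the CR dimension (cf.~\cite[Thm.~1.5]{AS}).

\begin{corollary}
\label{cor:cr}
The set $S$ in Theorem~\ref{thm:main} can be chosen so that $R\setminus S$ is a CR manifold of CR dimension $d-h$.
\end{corollary}

The idea of projecting a complexification of $R$ to $\C^n$ is taken from \cite{S} and \cite{AS}. The closest later work is that of Lamel and Lebl~\cite{LL}. They obtain an analytic exceptional set for \emph{coherent} $R$ (see the remark after their Theorem~3.13), using the analyticity of the locus where the fibre dimension of a map jumps, together with the semi-proper mapping theorem. Fibre dimension is used in a similar way in \cite[\S\,3]{S} and \cite[\S\,4]{AS}. Also for coherent sets, \cite[\S\,2]{LL} proves constancy of the CR dimension by a maximal rank argument.

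Our simplification comes from discarding more points. We remove the singular points of the complexification and the points where the \emph{differential} of the projection drops rank. These are cut out by minors, and at every other point the classical argument for CR manifolds applies (\cite[Lemma~9.3]{HL}, \cite[Prop.~1.4]{AS}). No image of a singular set has to be studied. Working with one global complexification, chosen in the manner of~\cite{WB}, also removes the need for patching. The price is that $S$ may be larger than the set where the dimension really jumps, about which we say nothing.

Section~\ref{sec:background} lists the textbook facts that we use, and Section~\ref{sec:proof-main} contains the whole proof of Theorem~\ref{thm:main}. Corollary~\ref{cor:local} and Theorem~\ref{thm:general} are derived in Section~\ref{sec:corollaries}, and Corollary~\ref{cor:cr} in Section~\ref{sec:cr}. The counterexamples are in Section~\ref{sec:examples}.

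%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}
\label{sec:background}

Put $N=2n$. We identify the point $x+iy\in\C^n$ with $(x,y)\in\R^N\subset\C^N$, and write $\sigma$ for complex conjugation in $\C^N$. The complex linear map
\[
\pi:\C^N=\C^n\times\C^n\to\C^n,\qquad \pi(x,y)=x+iy\,,
\]
is then the identity on $\R^N=\C^n$. The dimension of a subset of $\R^N$ is the largest dimension of a real analytic submanifold contained in it. Dimensions of complex analytic sets are complex dimensions.

Let $A$ be a complex analytic subset of an open set $V\subset\C^N$. Besides the rank theorem and the identity theorem, the proof of Theorem~\ref{thm:main} uses three facts. For the first two, see~\cite[Ch.\,IV and VI]{Lo}.

\begin{itemize}
\item[(F1)] The irreducible components of $A$ form a locally finite family. If $A$ is irreducible, then it has pure dimension, and its proper analytic subsets have smaller dimension.
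\item[(F2)] (Cartan.) If $A$ has pure dimension $k$, then near every point of $V$ it is the zero set of a holomorphic map $f=(f_1,\dots,f_m)$ with the following property: a point $a\in A$ is singular if and only if $\rk df_a<N-k$, and $T_aA=\ker df_a$ at regular points.
\item[(F3)] $\dim(A\cap\R^N)\leq\dim A$. Indeed, a real analytic submanifold of $\R^N$ extends locally to a complex submanifold of the same dimension. If the former lies in $A$, then so does the latter, by the identity theorem.
\end{itemize}

Two more facts are needed only in the later sections; see \cite{C} or~\cite[Ch.\,V]{N}.

\begin{itemize}
\item[(F4)] A real analytic germ in $\R^N$ has finitely many irreducible components. If $Z$ is an irreducible germ of dimension $d$, then the smallest complex analytic germ $Z^c$ in $\C^N$ containing it is irreducible of dimension $d$, and $Z^c\cap\R^N=Z$. Proper analytic subgerms of $Z$ have dimension less than $d$.
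\item[(F5)] If an analytic subset of a connected real analytic manifold has an interior point, then it is the whole manifold.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof-main}

\emph{Step 1: the complexification.} Let $V$ be as in the definition of a $C$-analytic set. Replacing it by $V\cap\sigma(V)$, we may assume that $\sigma(V)=V$. Among the complex analytic sets $A\subset V$ with $A\cap\R^N=R$, choose one of the least dimension~$k$.

Fix a point of $R$. Let $A_1,\dots,A_s$ be the irreducible components of $A$ through this point, and let $A_0$ be the union of the others. Then $R$ is the union of the $C$-analytic sets $A_j\cap\R^N$, $0\leq j\leq s$, so it equals one of them. It does not equal $A_0\cap\R^N$, which misses the chosen point. We may therefore assume that $A$ is irreducible. By (F1) and the minimality of $k$,
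\begin{equation}
\tag{\dag}
\text{no proper analytic subset of $A$ contains $R$.}
\end{equation}
Applying $(\dag)$ to $A\cap\sigma(A)$, we get $\sigma(A)=A$.
\medskip

\emph{Step 2: the exceptional set.} Let $h$ be the maximum of $\rk(\pi|_{T_aA})$ over the regular points $a$ of $A$. Let $B$ consist of the singular points of $A$ and the regular points at which this rank is less than $h$. With $f$ as in (F2), we have locally
\[
B=\{a\in A:\ \rk df_a<N-k\ \ \text{or}\ \ \rk(df_a,\pi)<N-k+h\}\,,
\]
because $\rk(df_a,\pi)=N-k+\rk(\pi|_{T_aA})$ at regular points. Thus $B$ is analytic, and $B\neq A$ by the definition of $h$. Put $S=B\cap\R^N$. Then $S\neq R$ by $(\dag)$, and $\dim S\leq\dim B<k$ by (F3) and (F1).
\medskip

\emph{Step 3: the rank theorem.} Let $p\in R\setminus S$. The space $T_pA$ is $\sigma$-invariant, so after a real affine change of coordinates in $\C^N$, the manifold $A$ is, near $p$, the graph of a holomorphic map $g$ defined near $0\in\C^k$. Since $\sigma(A)=A$, we have $g(\bar t\,)=\overline{g(t)}$. Hence $\gamma(t)=(t,g(t))$ is real exactly when $t$ is real, and $\gamma|_{\R^k}$ parametrizes $R$ near $p$. Thus $R\setminus S$ is a non-empty manifold of dimension $k$. Together with (F3), this gives $d=k$, and so $\dim S<d$.

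The holomorphic map $\vp=\pi\circ\gamma$ has constant rank $h$ near $0$. By the rank theorem, it is a submersion of a neighbourhood of $0$ onto an $h$-dimensional complex submanifold $X$ of $\C^n$. As $\vp|_{\R^d}$ parametrizes $R$ near $p$, we have $R_p\subset X_p$. Conversely, let $F$ be a holomorphic germ at $p\in\C^n$ that vanishes on $R_p$. Then $F\circ\vp$ vanishes near $0$ in $\R^d$, hence near $0$ in $\C^d$, and so $F$ vanishes on $X_p$. Therefore $X_p$ is the holomorphic closure of $R$ at $p$, and $\dim_{HC}R_p=h$.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Local and semianalytic consequences}
\label{sec:corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
Take a representative of $R_p^c$ in a $\sigma$-invariant open set. By (F4), it has an irreducible component $A$ with $A_p=R^c_p$; moreover, $\dim A=d$, and $R'=A\cap\R^N$ coincides with $R$ near $p$. As $\dim R'\geq d$, facts (F1) and (F3) give $(\dag)$ for $R'$. The argument that follows $(\dag)$ in Section~\ref{sec:proof-main} uses only $(\dag)$ and the irreducibility of $A$. It thus applies to $R'$, and we restrict its conclusion to $U$.
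\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
In a small neighbourhood $U$ of a point $p\in\Omega$, write $R\cap U=Z_1\cup\dots\cup Z_s$, where the $Z_j$ represent the irreducible components of $R_p$. Let $S_U$ be the union of the $Z_j$ of dimension less than $d$, the exceptional sets given by Corollary~\ref{cor:local} for the other $Z_j$, and the intersections $Z_i\cap Z_j$ with $i\neq j$. If $U$ is small, then $\dim S_U<d$ by (F4). Near a point of $(R\cap U)\setminus S_U$, the set $R$ coincides with a single $Z_j$, so it is a $d$-dimensional manifold of constant holomorphic closure dimension.

Now choose a locally finite covering of $\Omega$ by closed balls $K_\nu$, each contained in such a neighbourhood $U_\nu$. Then $S=\bigcup_\nu(K_\nu\cap S_{U_\nu})$ is closed, semianalytic and of dimension less than $d$. This proves the first assertion.

For each branch, fix a representative $Z$, an exceptional set $S_Z$ and a generic value $h(Z)$ as in Corollary~\ref{cor:local}. Suppose that a branch $Z'$ at a point $q$ is contained in the representative $Z$. Arbitrarily close to $q$ there is a $d$-dimensional manifold contained in $Z'$, and hence in $Z$. The sets $S_Z$ and $S_{Z'}$ are nowhere dense in this manifold, so it has a point $a$ outside both. The germs $Z'_a\subset Z_a$ are smooth of dimension $d$, hence equal, and so $h(Z')=h(Z)$. Thus $h$ is locally constant on $\tilde R$. For $p\in R\setminus S$, the germ $R_p$ is a branch, and $h(R_p)=\dim_{HC}R_p$ by the first assertion. The second assertion follows.
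\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{CR consequences}
\label{sec:cr}

\begin{proof}[Proof of Corollary~\ref{cor:cr}]
Let $S$, $p$, $\vp$ and $X$ be as in Section~\ref{sec:proof-main}, and regard $T_pR$ as a real subspace of $\C^n$. The CR dimension of $R$ at $p$ is $m=\dim_{\C}(T_pR\cap iT_pR)$. Since
\[
T_pX=d\vp_0(\R^d+i\R^d)=T_pR+iT_pR\,,
\]
a count of real dimensions gives $2h=2d-2m$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}
\label{sec:examples}

An irreducible real analytic set may contain a proper analytic subset of the same dimension. Pathologies of this kind go back to Bruhat and Cartan~\cite{BC}. The construction below, which bends the handle of an umbrella and hides it in a plane, is that of Lebl's set $S_3$ in~\cite{Le}. We use Whitney's umbrella in place of his pinched sphere, and add the observation that the plane can be made a complex line.

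\begin{example}
\label{ex:two-values}
Let $z=x+iy$ and $w=u+iv$ be the coordinates in $\C^2$, and put $f(x)=\sin\frac{1}{x+1}$ for $x>-1$. Define $R=P\cup W$, where
\[
P=\{w=0\},\qquad W=\{x>-1,\ v=0,\ u^2=x\,(y-f(x))^2\}\,.
\]
The set $W\cap\{x<0\}$ lies on the curve $c(x)=(x+if(x),0)$, $x>-1$, which is contained in $P$. So $R$ coincides with $P$ in $\{x<0\}$, while in $\{x>-1\}$ it is a union of two analytic sets. Hence $R$ is a real analytic subset of $\C^2$. The set $W\cap\{x\geq0\}$ is the image of
\[
\psi:\R^2\to\C^2,\qquad \psi(s,t)=\bigl(s^2+i(t+f(s^2)),\ st\bigr)\,.
\]
Thus $R=P\cup\psi(\R^2)$, and $R$ has pure dimension $2$. We claim that
\begin{equation}
\label{eq:claim}
\text{if $Y$ is real analytic and $\psi^{-1}(Y)$ has an interior point, then $Y\supset R$.}
\end{equation}
By (F5), $Y$ contains $\psi(\R^2)$. In particular, it contains $c(x)$ for $x\geq0$, and so, by (F5) again, for all $x>-1$. Let $G(x,y)=0$ be an equation of $Y\cap P$ near $(x,y)=(-1,0)$. If $G\not\equiv0$, write $G=(x+1)^lG_1$ with $G_1(-1,y)\not\equiv0$. Then $G_1$ vanishes along $c$. But $c$ accumulates at every point $(-1,y)$ with $|y|\leq1$, so $G_1(-1,y)\equiv0$, a contradiction. Hence $G\equiv0$, and $P\subset Y$ by (F5). This proves~\eqref{eq:claim}.

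If $R=Y_1\cup Y_2$ with $Y_1$ and $Y_2$ analytic, then one of the closed sets $\psi^{-1}(Y_j)$ has an interior point, so $Y_j=R$ by~\eqref{eq:claim}. Therefore $R$ is irreducible.

On the half-plane $P\cap\{x<0\}$ we have $\dim_{HC}R_p=1$. On the other hand,
\[
\det\frac{\partial(z,w)}{\partial(s,t)}=2s^2\bigl(1+if'(s^2)\bigr)-it
\]
has real part $2s^2$. Near a real point $(s,t)$ with $s\neq0$, the map $\psi$ thus extends to a biholomorphism. Consequently, no non-zero holomorphic germ vanishes on $R$ near $p=\psi(s,t)$, and $\dim_{HC}R_p=2$. Each of the values $1$ and $2$ is therefore taken on a $2$-dimensional manifold, and $\dim_{HC}R_p$ is not constant outside any set of dimension less than $2$. This disproves (AS).
\end{example}

\begin{remark}
In \cite[\S\,3]{AS}, as in \cite[\S\,4]{S}, the passage from the local statement to the global one is made along paths that remain in a local irreducible component. In Example~\ref{ex:two-values}, the curve $c$ is such a path, and it leads from $\psi(\R^2)$ to $P\cap\{x<0\}$. It does so through the one-dimensional part of $W$, and hence does not transport the generic value. The example also shows that irreducibility alone is insufficient in \cite[Thm.~1.1(i), Cor.~1.2]{S} and \cite[Thms.~1.3, 1.5]{AS}.
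\end{remark}

An analytic exceptional set may fail to exist even when there is only one generic value.

\begin{example}
\label{ex:no-analytic}
Let $(x,y_1,y_2,u)$ be the coordinates in $\R^4$, regarded as the real points of $\C^4$. Put $f_1(x)=\sin\frac{1}{x+1}$ and $f_2(x)=\sin\frac{\sqrt2}{x+1}$, and let $R=P\cup W\subset\R^4$, where
\[
P=\{u=0\},\qquad W=\{x>-1,\ y_2=f_2(x),\ u^2=x\,(y_1-f_1(x))^2\}\,.
\]
As before, $R$ is real analytic and equals $P\cup\psi(\R^2)$, now with
\[
\psi(s,t)=\bigl(s^2,\ t+f_1(s^2),\ f_2(s^2),\ st\bigr)\,.
\]
By Kronecker's theorem, the curve $c(x)=(x,f_1(x),f_2(x),0)$ accumulates at every point of the square $\{-1\}\times[-1,1]^2\times\{0\}$. The proof of~\eqref{eq:claim} therefore applies with $y=(y_1,y_2)$, and $R$ is irreducible. Here $d=3$ and $\dim W=2$, so the branches of $R$ are the germs of $P$, and $\tilde R$ is connected.

The holomorphic closure dimension of $R$ is $3$ on $P\cap\{x<0\}$. It is $2$ at the points $\psi(s,t)$ with $st\neq0$, near which $R$ is a smooth surface in $\R^4$. Suppose that it is constant outside a real analytic set $S\subset R$ with $\dim S<3$. The constant must be $3$, so $S$ contains every $\psi(s,t)$ with $st\neq0$. By~\eqref{eq:claim}, $S=R$, which is a contradiction.
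\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
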